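\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof that extremal ternary sextics are stubborn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman, Kozhasov and Reznick proved that if an extremal nonnegative ternary sextic is not a sum of squares, then none of its odd powers is. We derive this theorem from one induction: the inequality $h^0(L)>L\cdot L$, which reads $10>9$ for plane cubics, survives the blow-up of a real zero. The proof uses no invariants of singularities and no structure theory of extremal sextics. It also gives more, namely that every power of such a sextic is again extremal.
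\end{abstract}

\maketitle

\section{Introduction}

A polynomial is certainly nonnegative if one of its odd powers is a sum of squares. Nonnegative polynomials that have no certificate of this kind were named \emph{stubborn} by Blekherman, Kozhasov and Reznick \cite{BKR}. Their main theorem concerns ternary sextics, and the purpose of this note is to give it a short proof. We begin with notation and earlier work.

Write $P_{n,d}$ for the cone of nonnegative real forms of degree $d$ in $n$ variables, $\Sigma_{n,d}$ for the subcone of sums of squares, and $\Delta_{n,d}=P_{n,d}\setminus\Sigma_{n,d}$. Inequalities between forms are meant to hold at all real points. A nonzero $P\in P_{n,d}$ is \emph{extremal}, written $P\in\cE(P_{n,d})$, if every form $F$ of degree $d$ with $0\le F\le P$ is a scalar multiple of $P$.

Hilbert \cite{Hilbert} showed that nonnegative ternary forms of degree at most $4$ are sums of squares, and that this fails in degree $6$. The Motzkin form
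\[
X_1^4X_2^2+X_1^2X_2^4+X_3^6-3X_1^2X_2^2X_3^2
\]
and the sextics of Robinson and of Choi and Lam are extremal elements of $\Delta_{3,6}$ \cite{CL,R78}. Stengle \cite{Stengle} exhibited a stubborn sextic in 1979. By a theorem of Scheiderer \cite{Sch}, a stubborn ternary form must have a real projective zero. The following statement was conjectured by Reznick and proved in \cite[Thm.~1]{BKR}.

\begin{theorem}\label{thm:main}
If $P\in\cE(P_{3,6})\cap\Delta_{3,6}$ and $k\geq 1$ is odd, then $P^k$ is not a sum of squares.
\end{theorem}

We obtain it from a stronger result, which we have not seen stated elsewhere.

\begin{theorem}\label{thm:powers}
If $P\in\cE(P_{3,6})\cap\Delta_{3,6}$, then $P^k\in\cE(P_{3,6k})$ for every $k\geq1$.
\end{theorem}

Here is the idea. Suppose that $0\le F\le P^k$ with $F$ prime to $P$. Cubic forms make up a space of dimension $10$, and their self-intersection number is $9$. Blowing up a real zero of $P$ of multiplicity $2r$ lowers the second number by $r^2$, and the first by at most $r(r+1)/2\le r^2$. The presence of $F$ keeps the second number nonnegative. So we run out of real zeros while a cubic $G$ is still left. Compactness then gives $\varepsilon G^2\le P$, which contradicts extremality.

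\smallskip

We know of two earlier routes to Theorem \ref{thm:main}. The proof in \cite{BKR} attaches three numbers to each real zero (the delta, half-degree and SOS-invariants) and compares them along a resolution of singularities. It excludes zeros of multiplicity at least $4$ by the theorem on varieties of minimal degree \cite{BSV}. It shows that each invariant adds up to $10$ using the rationality of extremal sextics \cite{BHORS} and the genus formula. Finally, it applies B\'ezout's theorem to two coprime forms extracted from a sum of squares by a lemma of \cite{CLR}. Later Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn \cite{BBKPRS} proved that a form in $\Delta_{3,6}$ is stubborn exactly when its real delta invariant is at least $9$. They obtain stubbornness by restricting to a cubic curve and using $2$-torsion in generalized Jacobians. To deduce Theorem \ref{thm:main} from this, one still has to bound the real delta invariant of an extremal form.

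The proof below needs only Hilbert's theorem on quartics and the textbook facts recalled in Section \ref{sec:prelim}. It treats zeros of all multiplicities alike, and it does not appeal to resolution of singularities, since the induction bounds the number of blow-ups by itself.

Several of its ingredients are borrowed. Blowing up real zeros and weighing them against B\'ezout's theorem is the central idea of \cite{BKR}, and our numbers $r^2$ are the terms of the SOS-invariant defined there. Counting conditions on a cubic whose square lies below $P$ goes back to Reznick \cite[Sect.~7]{R07}. So does intersecting $F$ with $P$ itself, which he used to show that a sextic with exactly ten real zeros is extremal \cite[Thm.~7.2]{R07}. Dividing out real zeros to get a strictly positive section, and working on blown-up planes, are used in \cite{BBKPRS} to show that certain forms are \emph{not} stubborn. Our contribution is to merge the two counts into the single induction of Proposition \ref{prop:key}, which makes the rest of the apparatus unnecessary.

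Both theorems are proved in Section \ref{sec:sextics}. Section \ref{sec:remarks} contains complements that play no part in the proof.

\section{Preliminaries}\label{sec:prelim}

By a \emph{surface} we mean a smooth, projective, geometrically irreducible surface $Y$ over $\R$. Its real points form a compact $2$-manifold $Y(\R)$. Line bundles and sections are defined over $\R$ unless we say otherwise. We write $L^m$ for the $m$-th tensor power of a line bundle $L$, and $h^0(L)$ for the dimension of its space of sections $H^0(L)$. The facts quoted from \cite{Har} are stated there over an algebraically closed field. We apply them over $\C$, where all our constructions commute with conjugation.

\subsection{Order of vanishing}\label{sub:order}

A local trivialization of $L$ turns sections of $L^{2k}$ into functions, and another trivialization changes these functions by a positive factor on $Y(\R)$. Inequalities between such sections therefore make sense on $Y(\R)$. For $Y=\PP^2$ and $L=\cO(3)$ they are the usual inequalities between forms of degree $6k$.

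The \emph{multiplicity} $m_z(s)$ of a section $s$ at $z\in Y(\R)$ is the degree of the lowest homogeneous part of its Taylor series in local coordinates $x=(x_1,x_2)$ centered at $z$, with $m_z(0)=\infty$. Thus $m_z(s)\ge r$ amounts to $r(r+1)/2$ linear conditions on $s$, and it holds exactly when $s=O(|x|^r)$ for real $x\to0$. If $s\neq 0$ is nonnegative, then so is its lowest homogeneous part, and $m_z(s)$ is even.

\subsection{Intersection numbers}\label{sub:bezout}

Line bundles on $Y$ have an integer-valued bilinear intersection product. If nonzero sections of $L$ and $N$, real or complex, have finitely many common zeros in $Y(\C)$, then $L\cdot N$ counts these zeros with positive multiplicities \cite[V.1.1, V.1.4]{Har}. In particular, $L\cdot N\geq0$ in this case. On $\PP^2$ we have $\cO(a)\cdot\cO(b)=ab$.

\subsection{Blow-ups}\label{sub:blowup}

The blow-up $\pi:Y'\to Y$ at a point $z\in Y(\R)$ is again a surface, and $\pi$ is an isomorphism away from the curve $E=\pi^{-1}(z)\simeq\PP^1$ \cite[V.3.1]{Har}. As $E(\R)$ is a circle, its complement is dense in $Y'(\R)$. For every line bundle $L$ on $Y$ the following hold.
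\begin{enumerate}
\item[(a)] The map $\pi^*:H^0(L)\to H^0(\pi^*L)$ is bijective, and $\pi^*s$ vanishes along $E$ to order exactly $m_z(s)$ \cite[V.3.4, V.3.6]{Har}.
\item[(b)] The bundle $L'=\pi^*L\otimes\cO(-rE)$ satisfies $L'\cdot L'=L\cdot L-r^2$ \cite[V.3.2]{Har}.
\end{enumerate}
We denote by $e$ the canonical section of $\cO(E)$, whose divisor is $E$. In a standard chart, $\pi^*s/e^r$ is simply $s(x_1,x_1x_2)/x_1^r$.

\section{Ternary sextics}\label{sec:sextics}

We first carry out the induction, and then apply it to plane cubics.

\subsection{A square below a nonnegative section}

\begin{proposition}\label{prop:key}
Let $L$ be a line bundle on a surface $Y$ with $h^0(L)>L\cdot L$, and let $k\geq1$. Suppose that nonzero sections $p\in H^0(L^2)$ and $f\in H^0(L^{2k})$ have finitely many common zeros in $Y(\C)$, and that
\begin{equation}\label{eq:ineq}
p\ \geq\ 0\quad\text{and}\quad 0\ \le\ f\ \le\ p^k\quad\text{on } Y(\R).
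\end{equation}
Then some nonzero $g\in H^0(L)$ satisfies $g^2\le p$ on $Y(\R)$.
\end{proposition}

\begin{proof}
Intersecting $p$ with $f$ gives $4k\,(L\cdot L)\geq0$. So the hypotheses force $L\cdot L$ to be a nonnegative integer, and we use strong induction on this integer, for all surfaces at once. They also force $H^0(L)\neq0$.

If $p$ has no real zero, take any nonzero $g\in H^0(L)$. The function $g^2/p$ is continuous on the compact set $Y(\R)$, so $g^2\le p$ after scaling $g$.

Otherwise let $z$ be a real zero of $p$. By Subsection \ref{sub:order} and \eqref{eq:ineq}, we have $m_z(p)=2r$ for some $r\geq1$, and $m_z(f)\geq 2kr$. Blow up $z$ and, using (a), put
\begin{equation}\label{eq:step}
L'=\pi^*L\otimes\cO(-rE),\qquad
p'=\frac{\pi^*p}{e^{2r}}\in H^0(L'^{\,2}),\qquad
f'=\frac{\pi^*f}{e^{2kr}}\in H^0(L'^{\,2k}).
\end{equation}
We check that these data satisfy the hypotheses. Away from $E$, multiplication by $e^r$ identifies $(L',p',f')$ with $(L,p,f)$. Hence $p'$ and $f'$ satisfy \eqref{eq:ineq} off $E$, and by continuity on all of $Y'(\R)$. They have finitely many common zeros off $E$, and also on $E$, because $p'$ does not vanish identically there by (a). Again by (a), the map $g\mapsto\pi^*g/e^r$ is an isomorphism from $\{g\in H^0(L):m_z(g)\geq r\}$ onto $H^0(L')$. Together with (b) this yields
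\[
h^0(L')\ \geq\ h^0(L)-\frac{r(r+1)}2\ >\ L\cdot L-r^2\ =\ L'\cdot L'.
\]

Since $L'\cdot L'<L\cdot L$, induction provides a nonzero section $g'=\pi^*g/e^r$ of $L'$ with $g'^{\,2}\le p'$. Multiplying by $e^{2r}$ gives $\pi^*g^2\le\pi^*p$. As $\pi$ maps $Y'(\R)$ onto $Y(\R)$, we get $g^2\le p$.
\end{proof}

\subsection{Powers of extremal sextics}

The next lemma is well known, see \cite[Thm.~7.1]{R07}. We include its proof for completeness.

\begin{lemma}\label{lem:irr}
Every $P\in\Delta_{3,6}$ is irreducible over $\R$.
\end{lemma}

\begin{proof}
If $P$ were a product of two nonconstant nonnegative forms, these would have degrees $2$ and $4$, and $P$ would be a sum of squares by Hilbert's theorem. In particular, $P$ has no repeated factor. The real zeros of $P$ are singular points of the reduced curve $P=0$, so there are finitely many of them on the unit sphere. The rest of the sphere is connected, and so no real factor of $P$ changes sign. Up to signs, any nontrivial factorization of $P$ is therefore of the kind just excluded.
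\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
We show by induction on $k\geq0$ that a form $F$ of degree $6k$ with $0\le F\le P^k$ is a scalar multiple of $P^k$. This is clear for $k=0$, so let $k\geq1$.

Suppose that $P$ does not divide $F$. By Lemma \ref{lem:irr} the two forms are coprime, so they have finitely many common zeros in $\PP^2(\C)$. The bundle $L=\cO(3)$ has $h^0(L)=10>9=L\cdot L$, and Proposition \ref{prop:key} gives a nonzero cubic $G$ with $G^2\le P$. By extremality $P$ is a positive multiple of $G^2$, contrary to $P\in\Delta_{3,6}$.

Hence $F=PF_1$. We have $0\le F_1\le P^{k-1}$ on the dense set where $P>0$, and thus everywhere. The induction hypothesis applied to $F_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $P^k=\sum_i H_i^2$ with $H_1\neq0$. Then $0\le H_1^2\le P^k$, so $H_1^2=cP^k$ for some $c>0$ by Theorem \ref{thm:powers}. The irreducible form $P$ occurs in $H_1^2$ to an even power, so $k$ is even.
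\end{proof}

\section{Further remarks and questions}\label{sec:remarks}

Stengle's sextic is not extremal \cite[Sect.~3.5]{BKR}, so Theorem \ref{thm:main} does not cover it. The blow-up step $(L,p)\mapsto(L',p')$ of \eqref{eq:step} handles this borderline case too.

\begin{proposition}\label{prop:nine}
Let $P\in\Delta_{3,6}$. Suppose that, starting from $(\cO(3),P)$, the step $(L,p)\mapsto(L',p')$ can be performed nine times in succession, each time at a real zero. Then $P$ is stubborn.
\end{proposition}

\begin{proof}
The complex curve $C=\{P=0\}$ is irreducible. Otherwise Lemma \ref{lem:irr} would give $P=Q\overline Q$ for a complex cubic $Q$, and $P$ would be a sum of two squares.

Suppose that $P^k=\sum_iH_i^2$ with $k$ odd and minimal. Then $k\geq3$, and by minimality we may assume that $P$ does not divide $H_1$. If all ratios $H_i/H_1$ were constant on $C$, the constants $c_i$ would be real, because $C$ is stable under conjugation. They would satisfy $c_1=1$ and $\sum_i c_i^2=0$, which is absurd. So we may assume that $H_2/H_1$ is not constant on $C$. Some complex combination $H=H_2-\lambda H_1$ then vanishes at a nonreal point of $C$, but not on all of $C$.

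Now perform the nine steps. At each of them, a section $h\in H^0(L^k)$ with $h^2\le p^k$ has $m_z(h)\geq kr$, and $h'=\pi^*h/e^{kr}$ satisfies $h'^{\,2}\le p'^{\,k}$. So $H_1$ and $H_2$, and hence $H$, give sections of $L^k$ on the last surface. There $p$ defines the strict transform of $C$, and the section given by $H$ has a finite nonempty set of zeros on it. Thus $L\cdot L>0$ by Subsection \ref{sub:bezout}. But each step lowers $L\cdot L$ by at least $1$, so $L\cdot L\le 9-9=0$, a contradiction.
\end{proof}

For $P\in\Delta_{3,6}$, the largest possible number of steps is the real delta invariant of $P$ (see \cite[Lemmas 21 and 22]{BKR}), which equals $9$ for Stengle's form. Proposition \ref{prop:nine} is therefore the ``if'' half of the classification in \cite{BBKPRS}, obtained here without an auxiliary cubic curve.

\smallskip

For ternary forms of degree $2m$, the hypothesis of Proposition \ref{prop:key} reads $\binom{m+2}{2}>m^2$, which holds only for $m\le3$. Our argument thus does not settle \cite[Conj.~6]{BKR}, according to which all forms in $\cE(P_{n,d})\cap\Delta_{n,d}$ are stubborn. For which other pairs $(n,d)$ does Theorem \ref{thm:powers} hold? The conjecture would follow for each such pair.

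\begin{thebibliography}{99}

\bibitem{BBKPRS}
L.~Baldi, G.~Blekherman, K.~Kozhasov, D.~Plaumann, B.~Reznick and R.~Sinn,
\emph{Stubborn polynomials}, arXiv:2602.01191 (2026).

\bibitem{BHORS}
G.~Blekherman, J.~Hauenstein, J.~C.~Ottem, K.~Ranestad and B.~Sturmfels,
\emph{Algebraic boundaries of Hilbert's SOS cones}, Compos. Math. \textbf{148} (2012), 1717--1735.

\bibitem{BKR}
G.~Blekherman, K.~Kozhasov and B.~Reznick,
\emph{On odd powers of nonnegative polynomials that are not sums of squares}, arXiv:2407.21779 (2024).

\bibitem{BSV}
G.~Blekherman, G.~G.~Smith and M.~Velasco,
\emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. \textbf{29} (2016), 893--913.

\bibitem{CL}
M.~D.~Choi and T.~Y.~Lam,
\emph{Extremal positive semidefinite forms}, Math. Ann. \textbf{231} (1977), 1--18.

\bibitem{CLR}
M.~D.~Choi, T.~Y.~Lam and B.~Reznick,
\emph{Real zeros of positive semidefinite forms. I}, Math. Z. \textbf{171} (1980), 1--26.

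\bibitem{Har}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Hilbert}
D.~Hilbert,
\emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{R78}
B.~Reznick, \emph{Extremal PSD forms with few terms}, Duke Math. J. \textbf{45} (1978), 363--374.

\bibitem{R07}
B.~Reznick, \emph{On Hilbert's construction of positive polynomials}, arXiv:0707.2156 (2007).

\bibitem{Sch}
C.~Scheiderer,
\emph{A Positivstellensatz for projective real varieties}, Manuscripta Math. \textbf{138} (2012), 73--88.

\bibitem{Stengle}
G.~Stengle,
\emph{Integral solution of Hilbert's seventeenth problem}, Math. Ann. \textbf{246} (1979), 33--39.

\end{thebibliography}

\end{document}
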